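\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{The far field of fully localized capillary--gravity waves\\ on water of finite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the behavior at infinity of three-dimensional solitary capillary--gravity waves in finite depth, for the full water-wave problem. Consider a steady irrotational flow with bounded velocity whose free surface has bounded slope far away and tends to a horizontal plane, at no prescribed rate. If the speed defined by the Bernoulli constant is below the least linear phase speed, we prove that the flow converges to a uniform stream and has finite energy relative to it. Unless the flow is trivial, the surface decays exactly quadratically, with an explicit profile whose coefficient is given by the kinetic energy and the velocity on the bed. The wave may have any amplitude and may overhang. In particular, it changes sign, is not integrable, and has negative excess mass in a principal value sense. For waves of finite energy, a weak form of the expansion holds at every speed below the long-wave speed.
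\end{abstract}

\section{Introduction}

This paper deals with steady irrotational flows of water over a flat bed, under gravity and surface tension. We write points as $(X,z)$ with $X=(x,y)\in\R^2$ and take the depth at infinity as the unit of length. The fluid occupies a connected open set $\Omega\subset\R^2\times(-1,\infty)$. Its boundary is smooth and is the disjoint union of the bed $B=\{z=-1\}$ and the free surface $S$. In a frame in which the motion is steady, the velocity potential $\Phi\in C^\infty(\overline\Omega)$ satisfies
\begin{equation}\label{eq:ww}
\Delta\Phi=0\ \text{ in }\Omega,\qquad \partial_n\Phi=0\ \text{ on }B\cup S,\qquad
\tfrac12|\nabla\Phi|^2+\alpha z+\beta\kappa=\tfrac12\ \text{ on }S.
\end{equation}
Here $n$ is the outer unit normal and $\kappa=\dv_S n$. The unit of velocity is the speed $c$ determined by the Bernoulli constant, and
\[
\alpha=\frac{gh_0}{c^2}>0,\qquad \beta=\frac{\sigma}{h_0c^2}>0,
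\]
where $g$ is the acceleration of gravity, $h_0$ the depth and $\sigma$ the surface tension divided by the density.

We call a solution \emph{asymptotically flat} if, for some $R_0$, the set $\Omega\cap\{|X|\le R_0\}$ is bounded, $\Omega\cap\{|X|>R_0\}=\{|X|>R_0,\ -1<z<\eta(X)\}$, and
\begin{equation}\label{eq:flat}
\eta(X)\to0\ \text{ as }|X|\to\infty,\qquad \nabla\eta\text{ and }\nabla\Phi\text{ are bounded}.
\end{equation}
No condition is placed on the shape of the surface over the disc $\{|X|\le R_0\}$, and the velocity is not assumed to have a limit. The solution is \emph{trivial} if $S=\{z=0\}$ and $\Phi$ is affine. A \emph{fully localized solitary wave} traveling in the $x$-direction is a nontrivial asymptotically flat solution with $\nabla\Phi\to-e_1$ at infinity. The speed is \emph{subcritical} if it is smaller than the least phase speed of linear waves, that is,
\begin{equation}\label{eq:sub}
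\alpha+\beta k^2>k\coth k\qquad\text{for all }k\ge0.
\end{equation}
This condition implies $\alpha>1$, and is equivalent to it when $\beta\ge\frac13$.

\medskip

Fully localized waves of small amplitude were constructed for strong surface tension by Groves \& Sun \cite{GS}, Buffoni, Groves, Sun \& Wahl\'en \cite{BGSW} and Gui, Lai, Liu, Wei \& Yang \cite{GLLWY}, and for weak surface tension by Buffoni, Groves \& Wahl\'en \cite{BGW}. All of them are subcritical. For formal and numerical studies see \cite{KA,PVC}. Without surface tension, Craig \cite{Craig} excluded waves of one sign, and Lokharu \& Nilsson \cite{LN} recently excluded waves with $\eta\in H^1\cap W^{1,\infty}$ and bounded perturbation potential.

How fast do these waves decay? For the Kadomtsev--Petviashvili (KP) equation, which models them when $\beta>\frac13$, the answer is known. Quadratic decay was proved by de Bouard \& Saut \cite{dBS}, the leading term was found by Gravejat \cite{Gravejat}, and fractional dispersion was treated by Borluk, Bruell \& Nilsson \cite{BBN}. For the full equations, the closest results concern \emph{infinite} depth and start from an assumed algebraic rate. Sun \cite{Sun} treats two-dimensional waves. Wheeler \cite{Wheeler} shows in three dimensions that the potential is asymptotic to a dipole, provided that $\eta=O(|X|^{-2-\e})$ with corresponding bounds for its derivatives and for the potential. In finite depth the existence theories work in Sobolev spaces, and pointwise estimates for the relevant Green kernel are left for future research in \cite{GLLWY}. To our knowledge the decay rate has not been determined, even for small waves.

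\subsection{Main results}

For $\alpha>1$ and $\varphi:=\Phi+x$ we set
\begin{equation}\label{eq:J}
\mu=\Big(1-\frac1\alpha\Big)^{1/2},\qquad E_B=\frac12\int_B|\nabla\varphi|^2,\qquad J=\alpha\int_\Omega|\nabla\varphi|^2+E_B,
\end{equation}
and, when $J$ is finite,
\[
\varphi_0(X)=-\frac{J}{2\pi\alpha\mu}\,\frac{x}{x^2+\mu^2y^2},\qquad
\eta_0(X)=\frac1\alpha\partial_x\varphi_0(X)=\frac{J}{2\pi\alpha^2\mu}\,\frac{x^2-\mu^2y^2}{(x^2+\mu^2y^2)^2}.
\]

\begin{theorem}[Far field of subcritical waves]\label{thm:main}
Assume \eqref{eq:sub} and let $(\Omega,\Phi)$ be an asymptotically flat solution of \eqref{eq:ww}. After a rotation about the vertical axis and the addition of a constant to $\Phi$, we have $J<\infty$ and
\begin{align*}
\eta&=\eta_0+O(|X|^{-3}),&\nabla\eta&=O(|X|^{-3}),\\
\varphi&=\varphi_0+O(|X|^{-2}),&\nabla\varphi&=\nabla\varphi_0+O(|X|^{-3})
\end{align*}
as $|X|\to\infty$, uniformly in $z$. Moreover, $J>0$ unless the solution is trivial.
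\end{theorem}

Thus every nontrivial solution is a fully localized solitary wave, and the quadratic rate is sharp for each of them. Far away, the surface is raised in the directions with $|x|>\mu|y|$ and lowered in those with $|x|<\mu|y|$. The leading term is even in both variables, although no symmetry is assumed.

For $\beta<\frac13$, condition \eqref{eq:sub} is stronger than $\alpha>1$. In the remaining range we do not obtain a pointwise expansion, but we prove the following.

\begin{theorem}[Waves of finite energy]\label{thm:weak}
Let $\alpha>1$ and $\beta>0$. Let $(\Omega,\Phi)$ be an asymptotically flat solution with $\nabla\varphi\in L^2(\Omega)$ and $\eta\in H^1(\{|X|>R_0\})$. Then $J<\infty$ and
\[
R^2\eta(R\,\cdot)\to\eta_0\quad\text{in }\mathcal D'(\R^2\setminus\{0\})\quad\text{as }R\to\infty.
\]
If the solution is nontrivial, then $J>0$, and $\eta$ takes both signs and fails to be integrable outside every disc.
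\end{theorem}

Let $h(X)$ be the length of $\{z:(X,z)\in\Omega\}$ minus one, so that $h=\eta$ for $|X|>R_0$. The excess mass $\int h$ does not converge absolutely, but it has a principal value. The value is negative, in contrast to the deep-water identity $\int\eta=0$ of \cite{Wheeler}.

\begin{corollary}[Excess mass]\label{cor:mass}
In the setting of Theorem \ref{thm:main},
\[
\lim_{R\to\infty}\int_{x^2+\mu^2y^2<R^2}h\dd X=-\frac1\alpha\Big(\frac{J}{2(\alpha-1)}+E_B\Big).
\]
\end{corollary}

The proof also shows that there are no small subcritical waves of any kind, localized or not.

\begin{theorem}[Liouville theorem]\label{thm:liouville}
Assume \eqref{eq:sub} and let $C_0>0$. There is $\e>0$ such that every solution of \eqref{eq:ww} with $\Omega=\{-1<z<\eta(X)\}$, $|\eta|\le\e$ and $|\nabla\eta|+|\nabla\Phi|\le C_0$ has $\eta$ constant and $\Phi$ affine.
\end{theorem}

\textbf{On the convergence to a uniform stream:} Under \eqref{eq:flat}, Bernoulli's law fixes the modulus of the velocity at infinity but not its direction. A similar difficulty appears in Brezis' problem on Ginzburg--Landau solutions whose modulus tends to one. That problem was solved in \cite{CWYY,LYYYZ}, in the second paper by a Caccioppoli inequality and a tail energy estimate. Here we show that \eqref{eq:sub} makes the second variation of the action coercive, even when the direction of the stream varies slowly. Widman's hole-filling argument \cite{Widman}, applied to the horizontal derivatives of the solution, then gives a limiting direction and a small algebraic rate.

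\medskip

\textbf{On the decay result:} To improve the rate we write the problem as a convolution equation and let the solution inherit the decay of the kernel. This method goes back to Bona \& Li \cite{BL}. It is used in \cite{dBS,BBN,Gravejat} for KP symbols, whose discontinuity at the origin produces the quadratic tail. The water-wave problem is quasilinear and has a free boundary. We therefore keep the vertical variable and work with an operator-valued kernel acting on the first derivatives of the solution. In this formulation no derivatives are lost, and the large-amplitude part of the wave enters only through a compactly supported source.

\medskip

\textbf{On the coefficient:} The source is not explicit, so the convolution equation does not show that the leading term is nonzero. We compute this term from exact depth-integrated balance laws. The relation between dipole moment and kinetic energy has a deep-water counterpart in \cite{Wheeler}; the term $E_B$ is particular to finite depth.

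\subsection{Notation and organization of the paper}

The notation $f\lesssim g$ means $f\le Cg$, with $C$ independent of the point and of the scale under consideration. We put $\Sigma=\R^2\times(-1,0)$ and $Z_\rho(X)=\{X':|X'-X|<\rho\}\times(-1,0)$. Functions $\Sigma\to\R^6$ are also viewed as functions of $X$ with values in $\HH=L^2((-1,0);\R^6)$, complexified when necessary. The horizontal gradient is $\nabla_X$, and $\hat f(\xi)=\int f(X)e^{-\ii X\cdot\xi}\dd X$. We fix a smooth function $\chi_1(X)$ which equals $1$ for $|X|\le1$ and $0$ for $|X|\ge2$, and set $\chi_R=\chi_1(\cdot/R)$. Finally,
\begin{equation}\label{eq:Gamma}
\Gamma(X)=-\frac1{4\pi\alpha\mu}\log(x^2+\mu^2y^2),\qquad d(\xi)=\alpha|\xi|^2-\xi_1^2.
\end{equation}
Then $-(\alpha\Delta-\partial_x^2)\Gamma=\delta_0$, $\widehat{\nabla\Gamma}=\ii\xi/d(\xi)$ and $\varphi_0=J\partial_x\Gamma$.

Section \ref{sec:stream} establishes the convergence to a uniform stream and Theorem \ref{thm:liouville}. In Section \ref{sec:decay} we obtain the expansion with an undetermined coefficient. Section \ref{sec:dipole} determines the coefficient and completes the proofs. Two technical lemmas are proved in the appendix.

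\section{Convergence to a uniform stream}\label{sec:stream}

In this section and the next we assume \eqref{eq:sub}. Where the surface is a graph, we flatten the domain by setting
\[
\Theta(X,\zeta)=\Phi\big(X,\zeta+(1+\zeta)\eta(X)\big),\qquad \zeta\in(-1,0),\qquad U=(\Theta,\eta).
\]
By a \emph{pair} we mean $\psi=(\Psi,\theta)$ with $\Psi=\Psi(X,\zeta)$ and $\theta=\theta(X)$, and we write
\[
D\psi=(\nabla_X\Psi,\ \Psi_\zeta,\ \theta,\ \nabla\theta)\in\R^2\times\R\times\R\times\R^2.
\]
A \emph{test pair} is a pair of class $H^1$ with bounded support in $X$; it need not vanish at $\zeta=-1$ or $\zeta=0$.

The equations \eqref{eq:ww} express that $\int_\Omega(\frac12|\nabla\Phi|^2+\alpha z-\frac12)+\beta|S|$ is stationary under compactly supported variations, which is a form of Luke's principle \cite{Luke}. In the flattened variables this reads
\begin{equation}\label{eq:EL}
\int_\Sigma W'(\zeta,DU)\cdot D\psi=0
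\end{equation}
for all test pairs supported in the graph region. The prime denotes the gradient with respect to $v=(p,s,t,l)$, and
\[
W(\zeta,v)=\frac{1+t}2\Big|p-\frac{(1+\zeta)s\,l}{1+t}\Big|^2+\frac{s^2}{2(1+t)}+\frac{\alpha t^2-t}2+\beta\sqrt{1+|l|^2}.
\]
The uniform stream with velocity $-e$, where $e\in\R^2$ and $|e|=1$, corresponds to $DU=V_e:=(-e,0,0,0)$. We have $W'(\zeta,V_e)=V_e$, and $A_e:=W''(\zeta,V_e)$ is the symmetric matrix given by
\begin{equation}\label{eq:Ae}
A_ev\cdot v=|p|^2+s^2+\alpha t^2+\beta|l|^2-2t\,e\cdot p+2(1+\zeta)s\,e\cdot l.
\end{equation}

\subsection{Preliminary results}

\begin{lemma}\label{lem:local}
Let $(\eta,\Phi)$ solve \eqref{eq:ww} over the disc of radius $\rho\ge2$ centered at $X$, with $|\eta|\le\frac12$ and $|\nabla\eta|+|\nabla\Phi|\le C_0$.
\begin{itemize}
\item[(i)] Each derivative of $DU$ is bounded on $Z_{\rho-1}(X)$ by a constant depending only on its order and on $\alpha,\beta,C_0$.
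\item[(ii)] For all $L,\e>0$ there is $\rho_0=\rho_0(L,\e,\alpha,\beta,C_0)$ with the following property. If $\rho\ge\rho_0$ and $|\eta|\le1/\rho_0$, then $|DU-V_e|\le\e$ on $Z_L(X)$ for some unit vector $e$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\kappa=-\dv(\nabla\eta/\sqrt{1+|\nabla\eta|^2})$, Bernoulli's law is a uniformly elliptic equation for $\eta$ in two variables with bounded right-hand side. Hence $\eta$ is locally bounded in $C^{1,\gamma}$ for some $\gamma>0$ \cite[Theorem 12.4]{GT}. The $C^{1,\gamma}$ estimate for the Neumann problem \cite[Chapter 5]{Lieberman} bounds $\nabla\Phi$ in $C^{\gamma}$ up to the boundary. Schauder estimates, applied alternately to $\eta$ and $\Phi$, give (i).

If (ii) fails, we translate a sequence of counterexamples to $X=0$ and subtract constants from the potentials. By (i), a subsequence converges locally smoothly in the flattened variables. The limit has $\eta=0$, and its potential is harmonic in $\Sigma$, with bounded gradient and Neumann conditions on both faces. Repeated even reflection extends it to $\R^3$, so it is affine and independent of $z$. By Bernoulli's law its gradient has length one, a contradiction.
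\end{proof}

\begin{lemma}[Coercivity]\label{lem:coercive}
There are $\delta,L>0$ such that the following hold.
\begin{itemize}
\item[(i)] Let $|e|=1$, $\xi\in\R^2\setminus\{0\}$, $a\in\C^2$, $\theta\in\C$, and let $\Psi\in H^1(-1,0)$ have mean zero. Then $V=(a+\ii\xi\Psi,\Psi_\zeta,\theta,\ii\xi\theta)$ satisfies $\langle A_eV,V\rangle_\HH\ge3\delta\|V\|_\HH^2$.
\item[(ii)] Let $\psi$ be a test pair and $A$ a field of symmetric matrices on its support. Suppose that on each cylinder $Z_L(X)$ there is a unit vector $e$ with $|A-A_e|\le\delta$ wherever $A$ is defined. Then $\int AD\psi\cdot D\psi\ge\delta\int|D\psi|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $k=|\xi|$ and $\|\Psi\|_k^2=\int_{-1}^0(k^2|\Psi|^2+|\Psi_\zeta|^2)$. The minimum of $\|\Psi\|_k^2$ over all $\Psi$ with $\Psi(0)=1$ is $k\tanh k$. So the functional $\Psi\mapsto\Psi(0)$ has squared norm $k^{-1}\coth k$. The constants are orthogonal to the functions of mean zero and contribute $k^{-2}$ to this quantity. For $\Psi$ of mean zero we therefore have
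\[
k^2|\Psi(0)|^2\le(k\coth k-1)\|\Psi\|_k^2,\qquad \int_{-1}^0(1+\zeta)\Psi_\zeta\dd\zeta=\Psi(0).
\]
By \eqref{eq:Ae}, $\langle A_eV,V\rangle$ differs from $q:=|a|^2+\|\Psi\|_k^2+(\alpha+\beta k^2)|\theta|^2$ by at most
\[
2|\theta|\big(|a|+k|\Psi(0)|\big)\le2|\theta|(k\coth k)^{1/2}\big(|a|^2+\|\Psi\|_k^2\big)^{1/2}.
\]
By \eqref{eq:sub} there is $\lambda<1$ with $k\coth k\le\lambda^2(\alpha+\beta k^2)$ for all $k$. The difference is thus at most $\lambda q$. Since $\|V\|^2=|a|^2+\|\Psi\|_k^2+(1+k^2)|\theta|^2$, we can take $3\delta=(1-\lambda)\min(1,\beta)$.

(ii) Subtracting the vertical mean from the first component of $\psi$, we write
\[
V:=D\psi=(a+\nabla_X\Psi,\Psi_\zeta,\theta,\nabla\theta),
\]
where $a=a(X)$ and $\Psi$ has vertical mean zero. Choose smooth functions $\rho_j(X)$ with $\sum\rho_j^2=1$ and $\sum|\nabla\rho_j|^2\lesssim L^{-2}$, each supported in a disc of radius $L$, and let $e^j$ be the corresponding unit vectors. Let $V_j$ be the field obtained from $V$ on replacing $(a,\Psi,\theta)$ by $\rho_j(a,\Psi,\theta)$. Part (i) does not require $a$ to be a gradient, so Plancherel's theorem gives $\int A_{e^j}V_j\cdot V_j\ge3\delta\int|V_j|^2$. Moreover $V_j-\rho_jV=(\Psi\nabla\rho_j,0,0,\theta\nabla\rho_j)$, and Poincar\'e's inequality in $\zeta$ yields $\sum\|V_j-\rho_jV\|_{L^2}^2\lesssim L^{-2}\|V\|_{L^2}^2$. Hence
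\[
\int AV\cdot V\ge\sum_j\int A_{e^j}(\rho_jV)\cdot(\rho_jV)-\delta\int|V|^2\ge(2\delta-CL^{-1})\int|V|^2,
\]
and it remains to take $L$ large.
\end{proof}

\subsection{The limiting stream}

\begin{proposition}\label{prop:stream}
For every asymptotically flat solution there are a unit vector $e$ and $\gamma>0$ such that $|DU-V_e|\lesssim|X|^{-\gamma}$ for large $|X|$.
\end{proposition}

\begin{proof}
Set $A=W''(\zeta,DU)$. By Lemma \ref{lem:local} there is $R_1\ge1$ such that Lemma \ref{lem:coercive} (ii) applies to every test pair supported in $\{|X|\ge R_1\}$. For $j\in\{1,2\}$ and $c_0\in\R$ let $w=(w_1,w_2)=(\partial_j\Theta-c_0,\partial_j\eta)$. This pair is bounded, and differentiating \eqref{eq:EL} gives $\int ADw\cdot D\psi=0$.

Let $\chi(X)$ be a Lipschitz function with compact support in $\{|X|\ge R_1\}$, and put $E=(w_1\nabla\chi,0,0,w_2\nabla\chi)$. Then $\chi Dw=D(\chi w)-E$ and $D(\chi^2w)=\chi(D(\chi w)+E)$. Taking $\psi=\chi^2w$, we find $\int AD(\chi w)\cdot D(\chi w)=\int AE\cdot E$. By coercivity,
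\begin{equation}\label{eq:cacc}
\int\chi^2|Dw|^2\lesssim\int|\nabla\chi|^2|w|^2.
\end{equation}
We choose $\chi=(1-\chi_R)\vartheta_T$ with $R\ge R_1$, where $\vartheta_T$ equals $1$ for $|X|\le T$, vanishes for $|X|\ge T^2$, and is affine in $\log|X|$ in between. Since $\int|\nabla\vartheta_T|^2=2\pi/\log T$ and $w$ is bounded, letting $T\to\infty$ gives
\[
\int_{|X|>2R}|Dw|^2\lesssim R^{-2}\int_{R<|X|<2R}|w|^2\lesssim\int_{R<|X|<2R}|Dw|^2.
\]
In the last step we took for $c_0$ the mean of $\partial_j\Theta$ over the region of integration and used Poincar\'e's inequality; note that $w_2$ is itself a component of $Dw$. Thus $I(R):=\int_{|X|>R}|\nabla_XDU|^2$ is finite and satisfies $I(2R)\le C(I(R)-I(2R))$. It follows that $I(R)\lesssim R^{-2\gamma_0}$ for some $\gamma_0>0$.

Now regard $DU$ as an $\HH$-valued function on the plane, where Poincar\'e's inequality for means is scale invariant. The means of $DU$ over $\{R<|X|<2R\}$ and $\{2R<|X|<4R\}$ differ by $O(R^{-\gamma_0})$. Hence they converge at this rate to some $V_\infty\in\HH$. For large $|X|$, consider the discs centered at $X$ with radii $1,2,4,\dots$, up to a radius comparable to $|X|/4$. The means over consecutive discs differ by $O(|X|^{-\gamma_0})$, and so do the last mean and $V_\infty$. Therefore
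\[
\|DU-V_\infty\|_{L^2(Z_1(X))}\lesssim|X|^{-\gamma_0}\log|X|.
\]
By Lemma \ref{lem:local} (ii), $V_\infty$ belongs to the closed set $\{V_e:|e|=1\}$. Since $DU$ is uniformly Lipschitz, interpolation gives the pointwise bound with a smaller exponent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
If $\e$ is small, Lemmas \ref{lem:local} and \ref{lem:coercive} give \eqref{eq:cacc} for every compactly supported $\chi$. With $\chi=\vartheta_T$ and $T\to\infty$ we obtain $Dw=0$, so $\eta$ is constant. Then $\Phi$ is affine by the reflection argument of Lemma \ref{lem:local}.
\end{proof}

\section{Decay of solitary waves}\label{sec:decay}

We rotate so that $e=e_1$ in Proposition \ref{prop:stream}, and write $A=A_{e_1}$ from now on. Enlarge $R_1$ so that $|\eta|\le\frac12$ for $|X|\ge R_1$, and define on all of $\Sigma$
\[
u=(1-\chi_{R_1})\,(\Theta+x,\eta),\qquad v=Du.
\]
Then $v=DU-V_{e_1}=O(|X|^{-\gamma})$ for $|X|\ge2R_1$. We also set
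\[
N(\zeta,v)=W'(\zeta,V_{e_1}+v)-V_{e_1}-Av=O(|v|^2).
\]

\begin{lemma}\label{lem:source}
There is $F_0\in L^2(\Sigma;\R^6)$ with bounded support such that $F=F_0-N(\zeta,v)$ satisfies
\begin{equation}\label{eq:linear}
\int_\Sigma Av\cdot D\psi=\int_\Sigma F\cdot D\psi\qquad\text{for all test pairs }\psi.
\end{equation}
\end{lemma}

\begin{proof}
Since $\int V_{e_1}\cdot D\psi=0$, we have
\[
\Lambda(\psi):=\int(Av+N)\cdot D\psi=\int W'(\zeta,V_{e_1}+v)\cdot D\psi.
\]
By \eqref{eq:EL}, this vanishes if $\psi$ is supported in $\{|X|>2R_1\}$. Let $\chi=\chi_{3R_1}$. The $p$-component of $W'(\zeta,DU)$ is $(1+\eta)\nabla_X\Phi$, so $\Lambda((\chi,0))=\int_\Omega\nabla\Phi\cdot\nabla\chi$. This is zero by the divergence theorem and \eqref{eq:ww}. Hence $\Lambda(\psi)=\Lambda(\chi(\psi-(c_0,0)))$ for every constant $c_0$. Poincar\'e's inequality gives $|\Lambda(\psi)|\lesssim\|D\psi\|_{L^2(Z_{6R_1}(0))}$. By the Hahn--Banach and Riesz theorems, $\Lambda(\psi)=\int F_0\cdot D\psi$ for some $F_0\in L^2(Z_{6R_1}(0))$.
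\end{proof}

\subsubsection*{The kernel of the linear problem.}

For $\xi\ne0$ define $D_\xi:H^1(-1,0)\times\C\to\HH$ by $D_\xi(\Psi,\theta)=(\ii\xi\Psi,\Psi_\zeta,\theta,\ii\xi\theta)$. This map is injective with closed range, and $A$ is coercive on the range by Lemma \ref{lem:coercive} (i). Hence
\[
M(\xi)=D_\xi(D_\xi^*AD_\xi)^{-1}D_\xi^*
\]
is a self-adjoint operator on $\HH$ of norm at most $1/\delta$. It sends $G$ to the unique $V$ in the range of $D_\xi$ for which $AV-G$ is orthogonal to that range. In particular, $M$ does not depend on how the range is parametrized. Let $T$ be the Fourier multiplier with symbol $M$. It is bounded and self-adjoint on $L^2(\R^2;\HH)$ and preserves real functions. Let $K$ be its kernel.

\begin{proposition}\label{prop:kernel}
Away from the origin, $K$ is a function with
\[
\|K(X)\|\lesssim|X|^{-2},\qquad\|K(X)-K_0(X)\|\lesssim|X|^{-3}.
\]
Here $K_0$ acts on $G=(G_p,G_s,G_t,G_l)\in\HH$ by
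\[
K_0(X)G=\big(\nabla\varphi_*(X),\,0,\,\alpha^{-1}\partial_x\varphi_*(X),\,0\big),\qquad
\varphi_*=-b\cdot\nabla\Gamma,\qquad b=\int_{-1}^0(\alpha G_p+G_te_1)\dd\zeta.
\]
\end{proposition}

\begin{proof}
Fix $\xi_0\ne0$ and equip $H^1(-1,0)\times\C$ with the norm $\|D_{\xi_0}\cdot\|_\HH$. The map $\xi\mapsto D_\xi$ is affine, and its derivative has norm at most $|\xi_0|^{-1}$. For $|\xi-\xi_0|\le|\xi_0|/2$, the operators $D_\xi$ and $(D_\xi^*AD_\xi)^{-1}$ are bounded uniformly in $\xi_0$. Differentiating the formula for $M$ gives $\|\partial^\nu M(\xi)\|\lesssim|\xi|^{-|\nu|}$ for all multi-indices $\nu$.

Near the origin write $\xi=k\omega$ with $|\omega|=1$, and $\Psi=a/(\ii k)+\Psi^\perp$ with $a\in\C$ and $\Psi^\perp$ of mean zero. Then
\[
D_\xi(\Psi,\theta)=(a\omega+\ii k\omega\Psi^\perp,\ \Psi^\perp_\zeta,\ \theta,\ \ii k\omega\theta).
\]
As a map of $(a,\Psi^\perp,\theta)\in\C\times H^1\times\C$, this is polynomial in $(k,\omega)$ and uniformly bounded below for $0\le k\le1$. The coercivity persists at $k=0$ by continuity. So $M$ extends smoothly to $(k,\omega)\in[0,1]\times\mathbb S^1$. If $M_0(\omega)$ is its value at $k=0$, it follows that
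\[
\big\|\partial^\nu\big(M(\xi)-M_0(\xi/|\xi|)\big)\big\|\lesssim|\xi|^{1-|\nu|}\qquad\text{for all }\xi\ne0.
\]
Lemma \ref{lem:dyadic} now gives both estimates, with $K_0$ the kernel of $M_0$.

At $k=0$ the range consists of the vectors $(a\omega,s,\theta,0)$ with $s\in L^2(-1,0)$. By \eqref{eq:Ae}, $M_0(\omega)G$ is the vector of this form with
\[
s=G_s,\qquad a-\omega_1\theta=\omega\cdot\int_{-1}^0G_p,\qquad\alpha\theta-\omega_1a=\int_{-1}^0G_t.
\]
Hence $a\omega=\xi(\xi\cdot b)/d(\xi)$ and $\alpha\theta=\omega_1a+\int G_t$. Terms independent of $\xi$ contribute to the kernel only at the origin, and \eqref{eq:Gamma} gives the formula for $K_0$.
\end{proof}

The rate $\gamma$ may be too small for $v$ or $F$ to be square integrable, so the convolution equation has to be justified.

\begin{lemma}\label{lem:conv}
Let $X_0\in\R^2$ and let $F_1$ be the restriction of $F$ to $Z_2(X_0)$. Then, for almost every $X$ with $|X-X_0|<1$,
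\begin{equation}\label{eq:conv}
v(X)=(TF_1)(X)+\int_{|X'-X_0|>2}K(X-X')F(X')\dd X'.
\end{equation}
\end{lemma}

\begin{proof}
Let $G\in L^2$ be supported in $Z_1(X_0)$. Truncating in frequency to annuli shows that $TG$ is an $L^2$-limit of fields $D\psi_n$ with $\psi_n\in H^1$. By Poincar\'e's inequality, $TG=D\psi$ for a pair $\psi\in H^1_{\rm loc}$. By the definition of $M$,
\begin{equation}\label{eq:dual}
\int AD\psi\cdot D\psi'=\int G\cdot D\psi'\qquad\text{for all test pairs }\psi',
\end{equation}
and by Proposition \ref{prop:kernel}, $\|D\psi(X)\|_\HH\lesssim|X|^{-2}$ for large $|X|$.

We test \eqref{eq:linear} with $\chi_R(\psi-(c_1,0))$ and \eqref{eq:dual} with $\chi_R(u-(c_2,0))$. Here $c_1,c_2$ are the means of the first components of $\psi$ and $u$ over $\mathcal A_R=\{R<|X|<2R\}\times(-1,0)$. By Poincar\'e's inequality, the terms containing $\nabla\chi_R$ are bounded by a constant times
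\[
\big(\|v\|_{L^2(\mathcal A_R)}+\|F\|_{L^2(\mathcal A_R)}\big)\|D\psi\|_{L^2(\mathcal A_R)}\lesssim R^{1-\gamma}R^{-1}.
\]
Letting $R\to\infty$, we obtain $\int G\cdot v=\int Av\cdot D\psi=\int F\cdot TG$, with absolutely convergent integrals. Since $T$ is self-adjoint and $G$ is arbitrary, \eqref{eq:conv} follows.
\end{proof}

\subsubsection*{Improving the rate.}

\begin{proposition}\label{prop:almost}
For every $m<2$ we have $|v|\lesssim|X|^{-m}$ for large $|X|$.
\end{proposition}

\begin{proof}
Suppose the bound holds for some $m\in(0,1)$. Then $|F|\lesssim|X|^{-2m}$ outside a bounded set. We use \eqref{eq:conv}, the boundedness of $T$ on $L^2$ and the bound for $K$. For large $|X|$ they give
\[
\|v\|_{L^2(Z_1(X))}\lesssim|X|^{-2m}+|X|^{-2}+\int_{|X'-X|>2}\frac{\dd X'}{|X-X'|^2(1+|X'|)^{2m}}\lesssim|X|^{-2m}\log|X|.
\]
By Lemma \ref{lem:point} with $a=0$, the pointwise bound holds with every exponent below $2m$. Starting from Proposition \ref{prop:stream}, we reach any exponent below $2$ in finitely many steps.
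\end{proof}

\begin{proposition}\label{prop:expansion}
There is $b\in\R^2$ such that, with $\varphi_*=-b\cdot\nabla\Gamma$,
\[
|\nabla\varphi-\nabla\varphi_*|+|\eta-\alpha^{-1}\partial_x\varphi_*|+|\nabla\eta|\lesssim|X|^{-3}\qquad\text{for large }|X|.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:almost}, $|F|\lesssim|X|^{-7/2}$ outside a bounded set. In particular,
\[
\int(1+|X'|)\|F(X')\|_\HH\dd X'<\infty.
\]
Put $\overline F=\int F(X')\dd X'\in\HH$. We apply \eqref{eq:conv} with $|X_0|$ large. For $|X'|\le|X_0|/2$, Proposition \ref{prop:kernel} and the homogeneity of $K_0$ give
\[
\|K(X-X')-K_0(X)\|\lesssim(1+|X'|)|X|^{-3}.
\]
The region $|X'|>|X_0|/2$ contributes $O(|X_0|^{-7/2}\log|X_0|)$ to $v$ in $L^2(Z_1(X_0))$, and $O(|X_0|^{-7/2})$ to $K_0(X)\overline F$. Therefore
\[
\|v-K_0\overline F\|_{L^2(Z_1(X_0))}\lesssim|X_0|^{-3}.
\]
Lemma \ref{lem:point}, with $a=\nabla\varphi_*$ and $m=3$, turns this into a pointwise bound. Finally, the components of $v=(p,s,\eta,\nabla\eta)$ are related to $\varphi$ by
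\begin{equation}\label{eq:chain}
p=\nabla_X\varphi+(1+\zeta)\varphi_z\nabla\eta,\qquad s=(1+\eta)\varphi_z,
\end{equation}
and the claim follows.
\end{proof}

\section{The dipole coefficient}\label{sec:dipole}

We now work under the hypotheses of Theorem \ref{thm:weak}, so that \eqref{eq:sub} is no longer assumed. Let $f(X)=\varphi(X,-1)$, and note that $\partial_n\varphi=n_1$ on $S$.

We first check that the traces of $\nabla\varphi$ are square integrable; for graphs this is done in the same way in \cite{LN}. The domain contains a layer of fixed thickness above the bed. Even reflection and the mean value inequality then give $\nabla f\in L^2(\R^2)$, so $J<\infty$. Integrating the identity $\dv(\frac12|\nabla\varphi|^2e_3-\varphi_z\nabla\varphi)=0$ against $\chi_R$ yields
\[
\int_S\chi_R\big(\tfrac12|\nabla\varphi|^2n_3-\varphi_zn_1\big)=\frac12\int_{\R^2}\chi_R|\nabla f|^2-\int_\Omega\varphi_z\nabla\varphi\cdot\nabla\chi_R.
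\]
Outside a compact part of $S$ we have $n_3\gtrsim1$ and $n_1\in L^2$. Hence $\nabla\varphi\in L^2(S)$.

For a function $w$, let $\langle w\rangle_\Omega$ and $\langle w\rangle_S$ be the measures on $\R^2$ obtained by projecting $w\dd V$ on $\Omega$ and $w\dd S$ on $S$. Thus $h=\langle1\rangle_\Omega-1$. With $n_X=(n_1,n_2)$ we put
\[
q=\langle\nabla_X\varphi\rangle_\Omega,\qquad G_0=\langle z\varphi_z\rangle_\Omega,\qquad G_1=\langle\varphi_z\nabla_X\Phi\rangle_\Omega+\beta\langle n_3n_X\rangle_S.
\]
Each of $G_0$ and $G_1$ is the sum of an $L^2$ function and a finite measure.

\begin{lemma}[Balance laws]\label{lem:balance}
There is a finite $\R^2$-valued measure $\Pi$ such that, in $\mathcal D'(\R^2)$,
\begin{align}
\dv q&=\partial_xh,\label{eq:mass}\\
\alpha h&=\partial_xf-\tfrac12|\nabla f|^2-\dv G_1,\label{eq:vertical}\\
q&=\nabla(f-G_0)+\Pi.\label{eq:flux}
\end{align}
Its total mass is $\Pi(\R^2)=e_1\int_\Omega|\nabla\varphi|^2$.
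\end{lemma}

\begin{proof}
For $\theta\in C_c^\infty(\R^2)$ we have $\int_\Omega\nabla\Phi\cdot\nabla\theta=0$, which is \eqref{eq:mass}.

The pressure
\[
P=\tfrac12-\tfrac12|\nabla\Phi|^2-\alpha z=\varphi_x-\tfrac12|\nabla\varphi|^2-\alpha z
\]
equals $\beta\kappa$ on $S$, and $\dv(\nabla\Phi\otimes\nabla\Phi+P\,\mathrm{Id})=-\alpha e_3$ in $\Omega$. For a smooth vector field $Y$ with bounded support in $X$ we have $\int_S\kappa\,Y\cdot n=\int_S\dv_SY$, and therefore
\begin{equation}\label{eq:momentum}
\int_\Omega(\nabla\Phi\otimes\nabla\Phi+P\,\mathrm{Id}):\nabla Y-\alpha\int_\Omega Y_3=\beta\int_S\dv_SY-\int_BPY_3.
\end{equation}
Take $Y=\theta(X)e_3$. Then $\dv_SY=-n_3n_X\cdot\nabla\theta$, while $P=\alpha+\partial_xf-\frac12|\nabla f|^2$ on $B$. This gives \eqref{eq:vertical}.

Next let $Y\in C_c^\infty(\R^2;\R^2)$ and set
\[
\widetilde Y=(Y_1,Y_2,-z\dv Y)=\curl(zY_2,-zY_1,0).
\]
Since $\widetilde Y$ is divergence free,
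\[
\int_\Omega\nabla\varphi\cdot\widetilde Y=\int_S\varphi\,\widetilde Y\cdot n-\int_{\R^2}f\dv Y.
\]
This is \eqref{eq:flux}, with $\Pi$ defined by $\Pi(Y)=\int_S\varphi\,\widetilde Y\cdot n$. By Stokes' theorem on $S$,
\[
\Pi(Y)=-\int_S\big(\nabla\varphi\times(zY_2,-zY_1,0)\big)\cdot n.
\]
So $\Pi$ is a measure of total variation at most $\int_S|z||\nabla\varphi|<\infty$. Moreover, it does not change when a constant is added to $\varphi$.

To compute $\Pi_1(\R^2)$, take $Y=\chi_Re_1$ and let $c_R$ be the mean of $\varphi$ over $\Omega\cap\{R<|X|<2R\}$. Using $n_1=\partial_n\varphi$, we find
\[
\Pi(\chi_Re_1)=\int_\Omega\chi_R|\nabla\varphi|^2+\int_\Omega(\varphi-c_R)\nabla\varphi\cdot\nabla\chi_R-\int_S(\varphi-c_R)\,z\,n_3\,\partial_x\chi_R.
\]
By the Poincar\'e and trace inequalities, the $L^2$-norms of $\varphi-c_R$ over the parts of $\Omega$ and $S$ with $R<|X|<2R$ are $o(R)$. The last two integrals therefore tend to zero, and $\Pi_1(\R^2)=\int_\Omega|\nabla\varphi|^2$.

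It remains to show that $\Pi_2(\R^2)=0$. We use \eqref{eq:momentum} with a horizontal field $Y=Y(X)$. For $i,j\in\{1,2\}$ we have
\[
\partial_i\Phi\,\partial_j\Phi=\partial_i\varphi\,\partial_j\varphi-\delta_{j1}\partial_i\varphi-\delta_{i1}\partial_j\Phi,
\]
and the last term drops out because $\int_\Omega\nabla\Phi\cdot\nabla Y_1=0$. We obtain
\[
\int_{\R^2}\Big(\sum_{i,j}Q_{ij}\partial_jY_i+q_1\partial_yY_2-q_2\partial_xY_2\Big)=0,
\]
where
\[
Q_{ij}=\langle\partial_i\varphi\,\partial_j\varphi\rangle_\Omega+\beta\langle n_in_j\rangle_S-\delta_{ij}\Big(\big\langle\tfrac12|\nabla\varphi|^2+\alpha z\big\rangle_\Omega+\tfrac\alpha2+\beta\langle1\rangle_S-\beta\Big).
\]
The constants, which do not affect the identity, are chosen so that the $Q_{ij}$ are finite measures. By \eqref{eq:flux} we may replace $q$ by $\Pi$, since gradients do not contribute. Hence the finite measures $(Q_{11},Q_{12})$ and $(Q_{21}-\Pi_2,Q_{22}+\Pi_1)$ are divergence free. Testing with $x\chi_R$ and letting $R\to\infty$ shows that their first components have total mass zero. As $Q_{12}=Q_{21}$, we conclude that $\Pi_2(\R^2)=0$.
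\end{proof}

\begin{proposition}\label{prop:blowdown}
As $R\to\infty$ we have, in $\mathcal S'(\R^2)$,
\[
R^2(\nabla f)(R\,\cdot)\to J\nabla\partial_x\Gamma,\qquad \alpha R^2h(R\,\cdot)\to J\partial_x^2\Gamma-E_B\delta_0.
\]
\end{proposition}

\begin{proof}
Eliminating $q$ and $h$ from \eqref{eq:mass}--\eqref{eq:flux} gives
\[
-(\alpha\Delta-\partial_x^2)f=\dv\mathcal J-\alpha\Delta G_0+\partial_x\dv G_1,\qquad\mathcal J=\alpha\Pi+\tfrac12|\nabla f|^2e_1.
\]
By Lemma \ref{lem:balance} and \eqref{eq:J}, $\mathcal J$ is a finite measure of total mass $Je_1$. Since $\nabla f\in L^2$ and $d(\xi)\ge(\alpha-1)|\xi|^2$, we have almost everywhere
\[
\widehat{\nabla f}(\xi)=-\frac{\xi\,(\xi\cdot\hat{\mathcal J}(\xi))}{d(\xi)}+O\big(|\xi|(|\hat G_0(\xi)|+|\hat G_1(\xi)|)\big).
\]
The Fourier transform of $R^2(\nabla f)(R\,\cdot)$ is $\widehat{\nabla f}(\xi/R)$. After this rescaling the first term converges boundedly to $-J\xi\xi_1/d(\xi)$, which is the transform of $J\nabla\partial_x\Gamma$.

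The error term tends to zero in $\mathcal S'$. Indeed, if $G$ is a finite measure, then $R^{-1}\hat G(\cdot/R)\to0$ uniformly. If $G\in L^2$, then $R^{-1}\hat G(\cdot/R)$ is bounded in $L^2$ and tends to zero in $L^2_{\rm loc}$. This proves the first limit. The second follows from \eqref{eq:vertical}, where the term $\dv G_1$ is negligible for the same reason.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
The convergence is the second limit of Proposition \ref{prop:blowdown}, restricted to $\R^2\setminus\{0\}$. If $J=0$, then $\nabla\varphi=0$ and so $n_1=0$ on $S$. Thus $S$ is invariant under translations in $x$. Letting $x\to\infty$ in \eqref{eq:flat} shows that $S=\{z=0\}$, and the solution is trivial.

If $J>0$, then $\eta_0$ takes both signs on open sets, so $\eta$ cannot have one sign outside a disc. If $\eta$ were integrable outside a disc, then $R^2\eta(R\,\cdot)$ would tend to zero in $\mathcal D'(\R^2\setminus\{0\})$, whereas $\eta_0\ne0$.
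\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:expansion}, the rotated solution satisfies the hypotheses of Theorem \ref{thm:weak}. In particular $J<\infty$, and $J>0$ unless the solution is trivial. The same proposition shows that $R^2(\nabla f)(R\,\cdot)\to\nabla\varphi_*$ locally uniformly in $\R^2\setminus\{0\}$. By Proposition \ref{prop:blowdown}, $\nabla\varphi_*=\nabla\varphi_0$. This gives the expansions of $\eta$, $\nabla\eta$ and $\nabla\varphi$. Finally, we integrate $\nabla(\varphi-\varphi_0)=O(|X|^{-3})$ along rays, circles and vertical segments. It follows that $\varphi-\varphi_0$ converges to a constant at the rate $|X|^{-2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mass}]
The function $\eta_0$ has integral zero over every region $\{R^2<x^2+\mu^2y^2<R'^2\}$, and $h-\eta_0$ is integrable at infinity. So the limit exists and equals $\lim\int h(X)\theta(X/R)\dd X$, where $\theta\in C_c^\infty$ is any function of $x^2+\mu^2y^2$ that equals $1$ near the origin. In the variables $x/\sqrt{\alpha-1}$ and $y/\sqrt\alpha$, both $\theta$ and $\Gamma$ are radial. Hence the distributions $(\alpha-1)\partial_x^2\Gamma$ and $\alpha\partial_y^2\Gamma$ take the same value on $\theta$. Their sum is $-\delta_0$, so this value is $-\frac12$. The formula now follows from Proposition \ref{prop:blowdown}.
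\end{proof}

\begin{remark}[The KP limit]
The following formal comparison is not used in the proofs. For $\beta_0:=\beta-\frac13>0$ and $\alpha=1+\e^2$, the KP-I lump gives the approximation
\[
\eta\approx-\frac{8\e^2}3\,\frac{1-\tilde x^2+\tilde y^2}{(1+\tilde x^2+\tilde y^2)^2},\qquad(\tilde x,\tilde y)=\frac{(\e x,\e^2y)}{\sqrt{3\beta_0}}.
\]
Here $\mu\approx\e$ and $J\approx\frac32\int\eta^2\approx16\pi\beta_0\e$. Thus $\eta_0\approx8\beta_0(x^2-\e^2y^2)/(x^2+\e^2y^2)^2$, which is precisely the tail of the lump.
\end{remark}

\appendix
\section{Auxiliary results}

\begin{lemma}[Kernel bounds]\label{lem:dyadic}
Let $m\in\{0,1\}$ and let $\mathfrak m$ be a smooth operator-valued function on $\R^2\setminus\{0\}$ with $\|\partial^\nu\mathfrak m(\xi)\|\lesssim|\xi|^{m-|\nu|}$ for all $\nu$. Away from the origin, its inverse Fourier transform is a function of norm $O(|X|^{-2-m})$.
\end{lemma}

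\begin{proof}
Decompose $\mathfrak m$ smoothly into pieces supported where $|\xi|$ is comparable to $2^j$, $j\in\mathbb Z$. By integration by parts, the inverse transform of the $j$-th piece has norm $O\big(2^{j(2+m)}(1+2^j|X|)^{-4}\big)$. Summing over $j$ gives the claim.
\end{proof}

\begin{lemma}[From mean to pointwise decay]\label{lem:point}
Let $v$ be as in Section \ref{sec:decay} and $m>0$. Let $a(X)\in\R^2$ satisfy $|a|^2+|\nabla a|\lesssim|X|^{-m}$ for large $|X|$, and put $v_a=(a,0,a_1/\alpha,0)$. If $\|v-v_a\|_{L^2(Z_1(X))}\lesssim|X|^{-m}$ for large $|X|$, then $|v-v_a|\lesssim|X|^{-m}$ for large $|X|$.
\end{lemma}

\begin{proof}
Fix $X$ large and set $a^0=a(X)$ and $\mathcal N=\sup_{Z_2(X)}|v-v_{a^0}|\lesssim1$. By \eqref{eq:chain}, over the disc of radius $2$ centered at $X$ we have
\[
|\nabla\varphi-(a^0,0)|+|\eta-a_1^0/\alpha|+|\nabla\eta|\lesssim\mathcal N.
\]
Bernoulli's law reads
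\[
\beta\dv\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}=\alpha\eta-\varphi_x+\tfrac12|\nabla\varphi|^2=O(\mathcal N+|a^0|^2).
\]
By Lemma \ref{lem:local} (i), this is a linear elliptic equation for $\eta-a_1^0/\alpha$ with uniformly smooth coefficients. The interior $W^{2,4}$ estimate \cite[Theorem 9.11]{GT} gives $\|\nabla\eta\|_{C^{1/2}}\lesssim\mathcal N+|a^0|^2$ on the disc of radius $\frac32$.

The function $\varphi-a^0_1x-a^0_2y$ is harmonic and has gradient $O(\mathcal N)$. Its normal derivative vanishes on $B$ and equals $n_1-a^0\cdot n_X$ on $S$, which has $C^{1/2}$-norm $O(\mathcal N+|a^0|^2)$. The $C^{1,1/2}$ estimate for the Neumann problem \cite[Chapter 5]{Lieberman} and \eqref{eq:chain} now give
\[
\|v-v_{a^0}\|_{C^{1/2}(Z_1(X))}\lesssim\mathcal N+|a^0|^2.
\]

Let $\mathfrak n(X)=\sup_{Z_1(X)}|v-v_a|$. We have $|v_a-v_{a^0}|\lesssim|X|^{-m}$ on $Z_2(X)$. Interpolating between $C^{1/2}$ and $L^2$, we obtain for every $\e>0$
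\[
\mathfrak n(X)\le\e\sup_{|X'-X|\le1}\mathfrak n(X')+C_\e|X|^{-m}\qquad\text{for }|X|\ge R_2,
\]
with $R_2\ge2$ large and fixed. Multiply by $\min(|X|^m,\tau)$, which changes by at most a factor $2^m$ from $X$ to $X'$, and take the supremum over $|X|\ge R_2$. This supremum is finite because $\mathfrak n$ is bounded. For $\e=2^{-m-1}$ the first term on the right is absorbed, up to a contribution from $R_2-1\le|X'|\le R_2$ that is bounded independently of $\tau$. Letting $\tau\to\infty$ completes the proof.
\end{proof}

\end{document}
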